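\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\neck}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title[SL conifolds with unstable singularities]{Special Lagrangian conifolds with unstable singularities: Moduli spaces}
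\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pacini proved that the moduli space of a special Lagrangian (SL) conifold in $\C^m$ is smooth if its singularities are stable. We obtain smooth moduli spaces with no assumption on the cones, in two ways. In flat $\C^m$, every SL conifold becomes unobstructed after attaching an explicit number of planar ends. Alternatively, for a generic K\"ahler form, all somewhere injective SL conifolds with given cones are unobstructed. We also construct a conifold in flat $\C^4$ whose moduli space is not a topological manifold, so stability cannot simply be deleted from Pacini's statement.

The first method produces connected SL conifolds in $\C^m$ with arbitrarily prescribed singular points and regular tangent cones. The second also applies to compact ambient manifolds, where it proves a conjecture of Joyce.
\end{abstract}
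\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A Lagrangian submanifold of a Calabi-Yau manifold is \textit{special Lagrangian} (SL) if the holomorphic volume form is real on it. Such submanifolds minimize volume \cite{harveylawson}, and they have an unusually good deformation theory. McLean \cite{mclean} showed that smooth compact SLs always move in smooth moduli spaces. Marshall \cite{marshall} and Pacini \cite{pacini:defs} reached the same conclusion for SLs with \textit{asymptotically conical} (AC) ends.

Singularities bring obstructions. Joyce \cite{joyce:II} described the moduli space of a compact \textit{conically singular} (CS) SL as the zero set of a map between finite-dimensional spaces. Pacini \cite{pacini:I} did the same for \textit{conifolds} in $\C^m$, which have both CS and AC ends. His main result, \cite{pacini:ext} Theorem 8.8, shows that the moduli space is smooth, and computes its dimension, provided every singularity is \textit{stable}. This means that the only harmonic functions of homogeneity in $[0,2]$ on the cone are those forced by rigid motions. The number of extra functions is the \textit{stability index}.

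Very few cones are known to be stable. The Harvey-Lawson torus cone in $\C^m$ is unstable for every $m\geq4$ \cite{joyce:II}, and in $\C^3$ it is the only stable torus cone \cite{haskins}. The same hypothesis limits the supply of examples, because Pacini's gluing theorem \cite{pacini:II} needs all the surviving singularities to be stable. Dimler and Gaia \cite{dimlergaia} have recently joined arbitrary truncated cones, placed so that consecutive ones share a tangent plane, into a connected SL with boundary. They ask for complete examples.

The purpose of this paper is to treat arbitrary cones. To a conifold $L$ we attach a space $\Ob(L)$ of harmonic functions with poles at the singularities. Its dimension is at most the total stability index $\sigma$, and when it vanishes the moduli space is smooth near $L$, of an explicit dimension $d(L)$. This much is a reformulation of the theory of Joyce and Pacini, and it contains the stable case $\sigma=0$. Our main result, Theorem \ref{thm:main}, shows that $\Ob(L)$ can always be made to vanish, in either of the following ways.

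The first way keeps the flat structure of $\C^m$. Given any connected SL conifold and any $N\geq\sigma+1$, one can attach $N$ planar ends through small necks, retaining all the cones, so that the result is an unobstructed SL conifold. In general at least $\sigma$ such ends are needed. The same construction gives a connected, properly immersed, unobstructed SL conifold whose singular points and tangent cones are prescribed at will (Corollary \ref{cor:prescribed}). This answers the question of Dimler and Gaia within the class of immersions.

The second way perturbs the K\"ahler form, giving up Ricci-flatness. For a residual set of K\"ahler potentials, all somewhere injective conifolds with the given asymptotic data are unobstructed at once. For compact ambient manifolds this is Theorem \ref{thm:compact}, which is Conjecture 9.5 of \cite{joyce:II}.

Some modification of this kind is unavoidable. Theorem \ref{thm:singular} exhibits a conifold in flat $\C^4$, with one singular point and with rates in Pacini's range, whose moduli space is not a topological manifold. We know of no earlier example of this phenomenon.

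Several ideas are borrowed. The deformation set-up is that of \cite{joyce:II} and \cite{pacini:ext}. Joyce proved generic smoothness near one given SL, within a finite-dimensional family of K\"ahler forms (\cite{joyce:II} Section 9); we add a Sard-Smale argument covering the whole moduli space. Bera \cite{bera} has an analogous result for associative submanifolds. Planar ends were attached via Lawlor necks in \cite{pacini:II}, in the unobstructed case. The device of absorbing a cokernel by gluing at sufficiently many balanced points is modelled on the work of Arezzo and Pacard \cite{arezzopacard} on K\"ahler metrics.

The paper is arranged as follows. Section \ref{s:conifolds} fixes the definitions and Section \ref{s:laplace} quotes the linear analysis. Section \ref{s:setup} writes the SL condition as an equation and identifies its obstruction space. Section \ref{s:removing} contains the two procedures for removing obstructions. Section \ref{s:moduli} draws the conclusions for moduli spaces and ends with the singular example.

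\

\textbf{Important remark:} Everything below is for $m\geq3$. Our Laplacian is $\dv\circ\, d$, so its sign is opposite to that of \cite{pacini:ext}.

\section{Special Lagrangian conifolds}\label{s:conifolds}

Let $\omega_0,\Omega_0$ be the standard forms on $\C^m$. The ambient space $(M,J,\omega,\Omega)$ will be one of the following.
\begin{itemize}
\item A compact K\"ahler manifold with a nowhere vanishing holomorphic $m$-form $\Omega$, \textit{i.e.} an \textit{almost Calabi-Yau} manifold.
\item $\C^m$ with $\Omega=\Omega_0$ and a K\"ahler form $\omega$ which differs from $\omega_0$ by $dd^c$ of a Schwartz function. The case $\omega=\omega_0$ is called \textit{flat}.
\end{itemize}
Let $\K$ be the set of smooth (respectively, Schwartz) functions $\varphi$ for which $\omega_\varphi:=\omega+dd^c\varphi$ is K\"ahler. It is open in a separable Fr\'echet space.

An immersion $\iota:L^m\to M$ is SL if $\iota^*\omega=0$ and $\iota^*\Imag\Omega=0$. We orient $L$ so that $\iota^*\Omega=\kappa\,\vol_g$ with $\kappa>0$, where $g$ is the induced metric. In the flat case $\kappa=1$. For 1-forms $\xi$ and functions $f$ we set
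\[
(\dv\xi)\,\vol_g:=d(\kappa\star\xi),\qquad \Delta f:=\dv df.
\]
A \textit{frame} at $p\in M$ is a complex linear map $\upsilon:\C^m\to T_pM$ with $\upsilon^*\omega=\omega_0$ and $\upsilon^*\Omega\in\R^+\Omega_0$. Frames form a principal $\SU(m)$-bundle $P\to M$. All cones are assumed \textit{regular}: their links are compact embedded submanifolds of $\Sph^{2m-1}$.

\begin{definition}\label{def:conifold}
A \textit{type} consists of non-planar SL cones $\cone_1,\dots,\cone_s$ with links $\Sigma_i$ and rates $\mu_i\in(2,3)$, together with SL cones $\cone'_1,\dots,\cone'_l$ with connected links $\Sigma'_j$, centres $c_j\in\C^m$ and rates $\lambda_j\in(2-m,2)$.

A \textit{SL conifold} of this type is a SL immersion $\iota:L\to M$ such that, outside a compact set, $L$ is a disjoint union of \textit{CS ends} $S_i\simeq\Sigma_i\times(0,r_0)$ and \textit{AC ends} $S_j'\simeq\Sigma'_j\times(r_0^{-1},\infty)$ on which, for all $k\geq 0$,
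\begin{equation}\label{eq:decay}
\begin{split}
|\nabla^k(\upsilon_i^{-1}\exp_{x_i}^{-1}\iota(\theta,r)-r\theta)|&=O(r^{\mu_i-1-k}),\\
|\nabla^k(\iota(\theta,r)-c_j-r\theta)|&=O(r^{\lambda_j-1-k}),
\end{split}
\end{equation}
respectively. Here $\upsilon_i$ is a frame at some point $x_i\in M$, called a \textit{singularity}, $\exp$ refers to a fixed metric on $M$, and $\nabla$ to the cone metric. When $M$ is compact we require, as in \cite{joyce:II}, that $l=0$ and that $L$ be embedded.

We call $L$ \textit{somewhere injective} if each component contains a point whose image is neither a singularity nor the image of another point.
\end{definition}

The links $\Sigma_i$ may be disconnected, and so may $L$. In $\C^m$ every component of $L$ has an AC end, because $\Real\Omega_0$ is exact. The \textit{moduli space} $\M_L$ is the component containing $L$ of the space of SL conifolds of the same type, with labelled ends, modulo reparametrization. The points $x_i$ and the frames $\upsilon_i$ are free to move. The topology is that of \cite{joyce:II} and \cite{pacini:ext}; it is recalled in the proof of Proposition \ref{prop:F}.

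Let $\rho$ be a positive function on $L$ equal to $r$ on the ends, and fix $\alpha\in(0,1)$. For a tensor $\eta$ let $[\eta]_{k,x}$ be its $C^{k,\alpha}$ norm on the ball about $x$ of radius a small fixed multiple of $\rho(x)$, each derivative being multiplied by the corresponding power of $\rho(x)$. For 1-forms we abbreviate
\[
\langle\xi\rangle_x:=\rho(x)^{-1}[\xi]_{1,x}.
\]
A \textit{weight} $\beta$ is a choice of a real number on each end, extended to a function on $L$. The space $C^{k,\alpha}_\beta$ has norm $\sup_x\rho^{-\beta}[\eta]_{k,x}$, and $C^\infty_\beta:=\bigcap_kC^{k,\alpha}_\beta$.

\section{Review of the Laplace operator}\label{s:laplace}

Given a cone $\cone$, let $V_\gamma$ be the space of harmonic functions on $\cone$ which are homogeneous of degree $\gamma$. If $V_\gamma\neq0$ then $\gamma$ is \textit{exceptional}. The exceptional values form a discrete set which omits $(2-m,0)$ and is symmetric under $\gamma\mapsto2-m-\gamma$. For a plane they are integers. Set
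\[
n(\cone,\delta):=\sum_{0\leq\gamma\leq\delta}\dim V_\gamma .
\]
A weight is \textit{non-exceptional} if it is so on every end. Let $\Ha_\beta$ be the space of solutions of $\Delta u=0$ in $C^\infty_\beta$. The next theorem is standard: see \cite{lockhartmcowen}, \cite{joyce:I}, \cite{pacini:weighted} for Sobolev spaces and \cite{mazya}, \cite{marshall} for H\"older spaces.

\begin{theorem}\label{thm:laplace}
Let $\beta$ be non-exceptional. Then $\Delta:C^{2,\alpha}_\beta\to C^{0,\alpha}_{\beta-2}$ is Fredholm, and the following hold.
\begin{enumerate}
\item Its kernel is $\Ha_\beta$. This space does not change as long as $\beta$ crosses no exceptional value.
\item Its image consists of those $y$ with $\int_Luy\,\vol_g=0$ for all $u\in\Ha_{2-m-\beta}$.
\item If $\beta>2-m$, its index is $\sum_jn(\cone'_j,\beta_j)-\sum_in(\cone_i,\beta_i)$.
\item If $\beta>2-m$ on the CS ends and $\beta<0$ on the AC ends, the elements of $\Ha_\beta$ are locally constant.
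\end{enumerate}
If a finite group of symmetries acts, the same holds on invariant functions, provided that in (3) one counts only invariant homogeneous harmonic functions.
\end{theorem}

We will also use two familiar local facts. A harmonic function on a punctured ball which is $O(r^\gamma)$, with $\gamma>2-m$, extends smoothly. A harmonic function on a planar AC end which is $O(r^{1/2})$ equals a constant plus $O(r^{2-m+\delta})$ for every $\delta>0$, with corresponding bounds on derivatives.

\section{Setting up the deformation problem}\label{s:setup}

\subsection{Lagrangian neighbourhoods}\label{ss:nbd}
In flat space the neighbourhood theorem can be made explicit, which will give us uniform estimates when gluing. Let $\iota:L\to\C^m$ be an oriented Lagrangian immersion, with $\iota^*\Omega_0=e^{i\vartheta}\vol_g$ and second fundamental form $\mathrm{II}$. Set $h_wX:=-J\,\mathrm{II}(X,w)$. The tensor $g(h_wX,Y)$ is totally symmetric, and by the Codazzi equation so is its covariant derivative. Assume that
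\begin{equation}\label{eq:bounded}
\rho^{k+1}|\nabla^kh|\leq C_k\quad\text{for all }k,
\end{equation}
as is the case for conifolds. For $\xi\in T^*L$ with $|\xi|/\rho$ small, let $w$ be the small solution of $w-\frac12h_ww=\xi^\sharp$ and put $\Phi_L(\xi):=\iota+Jw$. For a 1-form $\xi$ define $F_L(\xi)$ by $F_L(\xi)\vol_g=(\Phi_L\circ\xi)^*\Imag\Omega_0$.

\begin{lemma}\label{l:nbd}
$\Phi_L$ is a local symplectomorphism from a neighbourhood of the zero section of $T^*L$ to $\C^m$. Wherever $[\vartheta]_{0,x}$ and $\langle\xi\rangle_x$ are small,
\begin{equation}\label{eq:local}
[\,dF_L[\xi](\eta)-\dv\eta\,]_{0,x}\leq C([\vartheta]_{0,x}+\langle\xi\rangle_x)\langle\eta\rangle_x,
\end{equation}
where $\dv$ is the Riemannian divergence and $C$ depends only on the constants in \eqref{eq:bounded}.
\end{lemma}
\begin{proof}
The differential of $\iota+Jw$ is $X\mapsto X-h_wX+J\nabla_Xw$. Hence the pull-back of $\omega_0$, evaluated on $X,Y$, is
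\[
g(X-h_wX,\nabla_Yw)-g(Y-h_wY,\nabla_Xw).
\]
By the symmetries of $h$ and $\nabla h$ this equals $-d\xi(X,Y)$. As this holds for all local sections $\xi$, the first claim follows. The same differential gives
\[
F_L(\xi)=\Imag\big(e^{i\vartheta}\det(1-h_w+i\nabla w)\big).
\]
This is a universal smooth function of $\vartheta$, $\xi/\rho$, $\nabla\xi$, $\rho h$ and $\rho^2\nabla h$. Its linearization in $\xi$ at $\vartheta=0$, $\xi=0$ is $\dv$. This implies \eqref{eq:local}.
\end{proof}

The other K\"ahler forms on $\C^m$ reduce to $\omega_0$ via the Moser maps recalled below. For compact $M$ we take $\Phi_L$ from \cite{joyce:I} Section 4.

\subsection{Moving the singularities and the K\"ahler form}\label{ss:moving}
Let $L$ be a SL conifold for $\omega$. For $\varphi\in\K$, the vector fields $X_t$ defined by $i_{X_t}\omega_{t\varphi}=-d^c\varphi$ integrate to Moser's diffeomorphism $\Theta_\varphi$, which satisfies $\Theta_\varphi^*\omega_\varphi=\omega$. On $\C^m$ it differs from the identity by a Schwartz map.

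Let $G_i\subset\SU(m)$ be the stabilizer of $\cone_i$ and $T_i$ the tangent space of $P/G_i$ at $[\upsilon_i]$. It has dimension $m^2+2m-1-\dim G_i$. Set $T:=\bigoplus T_i$. Using a chart and a local section through $\upsilon_i$, small elements $e_i\in T_i$ define frames for $\omega$. The Gram-Schmidt process turns these into frames $\upsilon_i(\varphi,e_i)$ for $\omega_\varphi$.

Now let $\varphi$ be small. Pull $\upsilon_i(\varphi,e_i)$ back by $\Theta_\varphi$ and read it in a Darboux chart at $x_i$ with differential $\upsilon_i$. The result is an affine symplectic map close to the identity, hence the time-one flow of a small polynomial of degree at most two. Cut this polynomial off outside a small ball and compose its time-one flow with $\Theta_\varphi$. We obtain a symplectomorphism $(M,\omega)\to(M,\omega_\varphi)$ taking $\upsilon_i$ to $\upsilon_i(\varphi,e_i)$.

For $\iota'$ close to $\iota$, we write $\Theta_{\varphi,e}\circ\iota'$ for the result of applying this map on $S_i$, for each $i$, and $\Theta_\varphi$ on the rest of $L$. In the flat case we use affine charts, so that $\Theta_{0,e}$ is an element of $\SU(m)\ltimes\C^m$ near each $x_i$.

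Call a function $H$ \textit{admissible} at $x_i$ if its Hamiltonian vector field $X$ satisfies $\mathcal L_X\Omega\in\R\,\Omega$ at $x_i$. Equivalently, $X$ moves $\upsilon_i$ tangentially to $P$. Differentiating $\Theta_{0,e}$ at $0$ in the direction $e\in T$ gives compactly supported admissible Hamiltonians. Let $\chi(e)$ be the function on $L$ obtained by restricting them to the ends $S_i$.

Let $\beta$ be a weight with $2<\beta_i\leq\mu_i$ at the singularities. Define:
\begin{itemize}
\item $Z_\beta$, the space of closed 1-forms in $C^{1,\alpha}_{\beta-1}$;
\item $\widetilde Z_\beta$, the span of $Z_\beta$ and of the forms $d(H\circ\iota)$, with $H$ admissible at some $x_i$ and $H\circ\iota$ cut off inside $S_i$;
\item $Y_\beta$, the space of functions in $C^{0,\alpha}_{\beta-2}$, required when $M$ is compact to have integral zero on each component of $L$.
\end{itemize}
If the vector field of an admissible $H$ moves $\upsilon_i$ tangentially to its $G_i$-orbit, then $H\circ\iota$ is a constant plus $O(r^{\mu_i})$. Otherwise it has a non-zero leading term of degree $1$ or $2$, by \cite{joyce:II} Section 3.1. It follows that $\widetilde Z_\beta=d\chi(T)\oplus Z_\beta\simeq T\oplus Z_\beta$.

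\subsection{The non-linear map}
Let $\beta$ be the rate $(\mu,\lambda)$ of $L$, or a weight strictly between this rate and $2$. Define $F$ by
\[
F(\varphi,e,\xi)\,\vol_g:=(\Theta_{\varphi,e}\circ\Phi_L\circ\xi)^*\Imag\Omega .
\]

\begin{prop}\label{prop:F}
The map $F$ has the following properties.
\begin{enumerate}
\item It sends a neighbourhood of $0$ in $\K\times T\times Z_\beta$ to $Y_\beta$. It is smooth when $\varphi$ is restricted to a finite-dimensional affine space. Moreover $F$ and its first derivatives are continuous in $\varphi$, uniformly in $(e,\xi)$.
\item Its zeros are SL conifolds for $\omega_\varphi$ with rate $\beta$. For $\beta=(\mu,\lambda)$, a neighbourhood of $0$ in the zero set of $F(0,\cdot,\cdot)$ is homeomorphic to a neighbourhood of $L$ in $\M_L$.
\item Its derivative in $(e,\xi)$ at the origin is
\[
D(e,\xi):=\dv(d\chi(e)+\xi).
\]
If its derivative in $(e,\xi)$ is surjective at a zero representing a conifold $L'$, then $\dv:\widetilde Z_\beta(L')\to Y_\beta(L')$ is surjective.
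\end{enumerate}
\end{prop}
\begin{proof}
The argument follows \cite{joyce:II} Sections 6, 7 and \cite{pacini:ext} Sections 6, 8.

(1) $F$ is linear in the forms $\Upsilon:=\Theta_{\varphi,e}^*\Imag\Omega$, which depend smoothly on $(\varphi,e)$. Pointwise it is a smooth function of $(\xi/\rho,\nabla\xi)$, whose scale-invariant derivatives are bounded in terms of $C^k$ norms of $\Upsilon$. At $\xi=0$ it lies in $C^\infty_{\beta-2}$: indeed $\Upsilon$ is a multiple of $\Imag\Omega$ at $x_i$, we have $\beta_i<3$, and $\Upsilon-\Imag\Omega$ decays rapidly at infinity. Since $\rho^{\beta-2}$ is bounded, the mapping and continuity properties follow. For compact $M$ the integrals vanish by Stokes' theorem.

(2) Locally $\xi=df$, and $F=0$ is an elliptic equation for $f$. Schauder estimates on the rescaled balls, applied to solutions and to their differences, show that small solutions lie in $C^\infty_{\beta-1}$ and that the $C^{1,\alpha}_{\beta-1}$ and $C^\infty_{\beta-1}$ topologies agree on them. The topology of $\M_L$ is by definition the one given by $(e,\xi)\in T\times C^\infty_{\beta-1}$.

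(3) Let $X$ be a variation field along a SL immersion $\iota'$, and put $\eta:=-\iota'^*(i_X\omega_\varphi)$. By McLean's formula, the variation of $\iota'^*\Imag\Omega$ is $d(\kappa\star\eta)$, computed on $L'$. A variation of $\xi$ gives $\eta\in Z_\beta(L')$. A variation of $e$ is generated by Hamiltonians which are admissible for $L'$, because $\Theta_{\varphi,e}^*\Omega\in\R\,\Omega$ at $x_i$ for all $e$. So $\eta\in\widetilde Z_\beta(L')$ in all cases. Finally, the weighted spaces of $L$ and $L'$ have equivalent norms.
\end{proof}

\subsection{The obstruction space}

\begin{definition}\label{def:obstruction}
For non-exceptional $\beta$ let
\[
\Ob_\beta(L):=\Big\{u\in\Ha_{2-m-\beta}:\int_Lu\,\dv\eta\ \vol_g=0\ \text{ for all }\eta\in\widetilde Z_\beta\Big\},
\]
taken modulo locally constant functions when $M$ is compact. We write $\Ob(L)$ when $\beta$ is the rate of $L$, and call $L$ \textit{unobstructed} if $\Ob(L)=0$.

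Let $A\subset L$ be the union of the CS ends and of those AC ends with $\lambda_j<0$. Set
\begin{align*}
\sigma&:=\sum_i\big(n(\cone_i,\mu_i)-b^0(\Sigma_i)-\dim T_i\big),\\
d(L)&:=b^1(L,A)-b^0(L,A)-\sum_ib^0(\Sigma_i)+\sum_jn(\cone_j',\lambda_j)-\sigma,
\end{align*}
adding $b^0(L)$ to $d(L)$ when $M$ is compact.
\end{definition}

For $\mu$ close to $2$, the number $\sigma$ is the sum of Joyce's stability indices. It then vanishes exactly when all singularities are stable.

\begin{prop}\label{prop:index}
For non-exceptional $\beta$ the operator $D:T\oplus Z_\beta\to Y_\beta$ is Fredholm, and its cokernel is dual to $\Ob_\beta(L)$. This space is locally constant in $\beta$, and can only shrink when the AC weights increase. If $\beta$ is the rate of $L$, then $D$ has index $d(L)$. If $\beta=\mu$ on the CS ends and $\beta>2-m$ on the AC ends, then $\dim\Ob_\beta(L)\leq\sigma$.
\end{prop}
\begin{proof}
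Let $A$ be the union of the ends on which $\rho^\beta\to0$. Integrating along rays, as in \cite{pacini:ext} Section 2.3, gives an exact sequence
\begin{equation}\label{eq:sequence}
0\to H^0(L,A)\to C^{2,\alpha}_\beta\stackrel{d}{\to}Z_\beta\to H^1(L,A)\to0 .
\end{equation}
The last group is represented by closed forms which vanish on $A$ and are pulled back from the link on the other ends. All the claims but the last now follow from Theorem \ref{thm:laplace} and the definitions.

For the last claim we may assume that the AC weights lie in $(2-m,0)$. Let $E$ be spanned by cut-offs of the locally constant functions on the CS ends, so that $\dim E=\sum b^0(\Sigma_i)$. Consider $\Delta:\chi(T)\oplus E\oplus C^{2,\alpha}_\beta\to Y_\beta$. In $\C^m$ it has index $-\sigma$, and it is injective by Theorem \ref{thm:laplace}(4). For compact $M$ both its index and its nullity increase by $b^0(L)$. In either case its image has codimension $\sigma$, and this image is contained in that of $D$.
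\end{proof}

\section{Removing the obstructions}\label{s:removing}

\subsection{First case: perturbing the K\"ahler form}

\begin{prop}\label{prop:generic}
Fix a type with non-exceptional rate. The set of $\varphi\in\K$ for which $\omega_\varphi$ admits an obstructed, somewhere injective SL conifold of this type is meagre.
\end{prop}
\begin{proof}
Choose $\beta$ strictly between $(\mu,\lambda)$ and $2$, so close to $(\mu,\lambda)$ that no exceptional value is crossed. Then $\Ob_\beta=\Ob$ for all conifolds of the given type.

\textit{Step 1: potentials span the cokernel.} Let $L$ be a somewhere injective SL conifold for some potential. After renaming $\omega$, this potential is $0$. Each component of $L$ contains an open set which is embedded and stays away from the rest of the image. Any 1-form $\eta$ compactly supported in these sets is of the form $\iota^*d^cv$: take a function $v$ which vanishes on $\iota(L)$, has the appropriate normal derivative, and is supported in a small neighbourhood. Since $v$ vanishes near the singularities, $\Theta_{tv,0}=\Theta_{tv}$. So the derivative of $F$ in the direction $v$ is $\dv\eta$.

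Suppose $u\in\Ob(L)$ annihilates all such $\dv\eta$. Then $du$ vanishes on an open subset of each component, and by unique continuation $u$ is locally constant. Thus $u=0$ in $\Ob(L)$; in $\C^m$ this uses the decay of $u$ on the AC ends. We conclude that, for some finite-dimensional space $V$ of potentials, $dF[0]$ is surjective on $V\oplus T\oplus Z_\beta$.

\textit{Step 2: a nowhere dense set.} Write $z=(e,\xi)$ and let $\pi$ be a projection onto $\ker D$. Since $D$ is Fredholm, $\|z\|\leq C(\|Dz\|+\|\pi z\|)$. By Proposition \ref{prop:F}(1) there are an open neighbourhood $U$ of $0$ in $\K$ and a closed ball $B$ about $0$ in $T\oplus Z_\beta$ with the following properties. On a neighbourhood of $U\times B$, the operator $\partial_zF$ is Fredholm and $dF$ is surjective on $V\oplus T\oplus Z_\beta$. For $\varphi\in U$ and $z,z'\in B$,
\begin{equation}\label{eq:proper}
\|z-z'\|\leq2C\big(\|F(\varphi,z)-F(\varphi,z')\|+\|\pi(z-z')\|\big).
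\end{equation}
Let $U'$ be the set of $\varphi\in U$ such that $\partial_zF$ fails to be surjective at some zero $(\varphi,z)$ with $z\in B$.

The set $U'$ is closed in $U$. Indeed, let $(\varphi_k,z_k)$ be such zeros, with $\varphi_k\to\varphi\in U$. Then $F(\varphi,z_k)\to0$. Along a subsequence $\pi z_k$ converges, so $z_k$ converges by \eqref{eq:proper}. The limit is a zero at which $\partial_zF$ is not surjective, because surjectivity is an open condition.

The set $U'$ has no interior. Indeed, for $\varphi\in U$ the solutions $(v,z)$ of $F(\varphi+v,z)=0$, with $v\in V$ small and $z$ near $B$, form a smooth finite-dimensional manifold. If $\varphi+v\in U'$ then $v$ is a critical value of its projection to $V$. By Sard's theorem such $v$ have measure zero.

By Proposition \ref{prop:F}(3), every conifold represented by a zero in $(U\setminus U')\times B$ is unobstructed.

\textit{Step 3: countably many charts suffice.} Up to diffeomorphism there are countably many manifolds $L$ with parametrized ends and the given links. Fix one, and an integer $n$. Let $\mathcal X$ be the set of triples $(\varphi,(\upsilon_i),\iota)$ such that $\iota$ is a somewhere injective SL conifold for $\omega_\varphi$, and \eqref{eq:decay} holds with constant $n$ for $k\leq4$ on the regions $r\leq1/n$ and $r\geq n$. Give $\mathcal X$ the topology of convergence of potentials, of frames, and of immersions in $C^\infty_{loc}$. It is second countable.

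We claim that each point of $\mathcal X$ has a neighbourhood whose members are all represented by zeros in the set $U\times B$ attached to that point. Normalize its potential to $0$ and let $(\varphi_k,(\upsilon^k_i),\iota_k)$ converge to it. We can write $\upsilon_i^k=\upsilon_i(\varphi_k,e_i^k)\circ g_i^k$ with $e^k\to0$ and $g_i^k\to1$ in $G_i$. The immersions $\Theta_{\varphi_k,e^k}^{-1}\circ\iota_k$ are Lagrangian for $\omega$ and converge locally to $\iota$. They have the same singular points, tangent cones and AC data as $\iota$, and they approach these cones at rate $(\mu,\lambda)$ with uniform constants.

Outside a compact set independent of $k$ they are therefore graphs over $L$, and on that compact set they are graphs for large $k$. The corresponding closed forms $\xi_k$ tend to $0$ locally, and satisfy $\langle\xi_k\rangle_x\leq C\rho^{(\mu,\lambda)-2}$. Since $\beta$ is strictly weaker than $(\mu,\lambda)$, we get $\xi_k\to0$ in $Z_\beta$. This proves the claim.

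Countably many such neighbourhoods cover $\mathcal X$, and countably many sets $\mathcal X$ contain all the conifolds under consideration. So the set in the statement lies in a countable union of nowhere dense sets $U'$.
\end{proof}

\subsection{Second case: attaching planar ends}\label{ss:gluing}
In this section $M$ is flat $\C^m$. Set $\Gamma(x):=|x|^{2-m}/(m(2-m))$.

\begin{example}[Lawlor necks]\label{ex:lawlor}
For a positive definite symmetric $m\times m$ matrix $B$ put
\begin{gather*}
\psi(v):=\int_{-\infty}^v\frac{|x|\,B(1+x^2B)^{-1}}{\sqrt{\det(1+x^2B)-1}}\,dx,\\
\neck_B:=\{e^{i\psi(v)}(B^{-1}+v^2)^{1/2}\theta:\ v\in\R,\ \theta\in\Sph^{m-1}\},
\end{gather*}
and $a:=(\det B)^{-1/2}$. Then $\neck_B$ is SL. Its \textit{first} end is asymptotic to $\R^m$ and its \textit{second} end to $e^{i\psi(\infty)}\R^m$. The map $B\mapsto(\psi(\infty),a)$ is a bijection onto the set of pairs consisting of a positive definite matrix of trace $\pi$ and a positive number. For diagonal $B$ see \cite{lawlor} and \cite{joyce:V} Section 6.4; the general case follows by $\mathrm O(m)$-equivariance. By invariance of domain this bijection is a homeomorphism.

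Each end is the graph over its plane of a form $df$ with $f=O(r^{2-m})$. As $v\to-\infty$ we have $\psi(v)=\frac am|v|^{-m}(1+O(v^{-2}))$. So on the first end
\begin{equation}\label{eq:neck}
f=a\Gamma+O(r^{-m}),
\end{equation}
with corresponding bounds on derivatives. Complex conjugation gives necks with \textit{coefficient} $a<0$. When $B$ is scalar the neck is $\mathrm O(m)$-invariant, and we call it a \textit{catenoid}.

The images of all these necks under $\SU(m)$ are the \textit{Lawlor necks}, and their pairs of planes are \textit{Lawlor pairs}. Being a Lawlor pair is a symmetric, open condition on pairs of SL planes.
\end{example}

Let $L$ be a SL conifold with $\mu$ non-exceptional. Fix $\ell\in(2-m,0)$ with $\ell\leq\lambda_j$ for all $j$, and write $\Ob_\ell:=\Ob_{(\mu,\ell)}(L)$. Everything in this section remains valid if $T$ is replaced by $\{0\}$ and $\widetilde Z_\beta$ by $Z_\beta$. We refer to this as working with \textit{fixed singularities}. The space $\Ob_\ell$ is then larger, but still finite-dimensional.

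\begin{definition}\label{def:configuration}
A \textit{configuration} on $L$ consists of finitely many distinct \textit{marked points} of $L$, of two kinds.
\begin{enumerate}
\item Points $p_j$, each with a Lawlor neck whose first plane is $T_{p_j}L$ and whose coefficient is $a_j\neq0$.
\item Pairs of points with the same image, each with a Lawlor neck asymptotic to the two tangent planes.
\end{enumerate}
It is \textit{balanced} if $\sum_ja_ju(p_j)=0$ for all $u\in\Ob_\ell$. It is \textit{non-degenerate} if no non-zero $u\in\Ob_\ell$ vanishes at every $p_j$.
\end{definition}

\begin{lemma}\label{l:points}
For every $N\geq\dim\Ob_\ell+b^0(L)$, any choice of pairs of the second kind extends to a balanced non-degenerate configuration with $N$ points $p_j$.
\end{lemma}
\begin{proof}
Let $k:=\dim\Ob_\ell$. Evaluations at unmarked points span the dual of $\Ob_\ell$. So we can choose $p_1,\dots,p_k$ and a basis $u_1,\dots,u_k$ with $u_i(p_j)=\delta_{ij}$. On each component, $u_i$ is either zero or non-zero on a dense open set. We can therefore choose $p_{k+1},\dots,p_N$, with at least one in each component, so that no $u_i$ vanishes at all of them. For generic non-zero $a_{k+1},\dots,a_N$, the numbers $a_i:=-\sum_{j>k}a_ju_i(p_j)$, $i\leq k$, are non-zero. Use catenoids with these coefficients.
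\end{proof}

Let $L^\circ$ be $L$ minus the marked points. We regard the punctures as extra CS ends, which contribute nothing to $T$. Near each of them we use the orthogonal projection $x$ to the tangent plane as a coordinate, with $r=|x|$. The definitions of $D$ and $\Ob_\beta$, and the duality between $\Ob_\beta$ and the cokernel of $D$, apply equally to $L^\circ$ and to the necks $\neck_j$.

A \textit{system of weights} is a choice of non-exceptional weights on $L^\circ$ and on the necks, subject to two conditions. The weight at the singularities is $\mu$. The punctures belonging to $\neck_j$, and the ends of $\neck_j$ which will be glued to them, all carry the same weight $\nu_j<0$. The \textit{standard} system has $\nu_j=\frac32-m$ for necks of the first kind, $\nu_j=\ell$ for those of the second, and weight $\ell$ on all remaining AC ends.

\begin{lemma}\label{l:pieces}
Suppose the weight $\beta$ on $L^\circ$ is $(\mu,\ell)$ on the original ends and $\nu_j<0$ at the punctures. Then every $u\in\Ob_\beta(L^\circ)$ extends to an element of $\Ob_\ell$ which is $O(r^{2-m-\nu_j})$ at the punctures. For the standard system, $D$ is surjective on every neck, and also on $L^\circ$ if the configuration is non-degenerate.
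\end{lemma}
\begin{proof}
The bound holds by definition. Since $2-m-\nu_j>2-m$, the function $u$ extends smoothly. It lies in $\Ob_\ell$ because $Z_{(\mu,\ell)}(L)\subset Z_\beta(L^\circ)$. For the standard system $u=O(r^{1/2})$ at $p_j$, so $u(p_j)=0$. This proves the statements about $L^\circ$.

On a neck of the second kind an obstruction $u$ decays on both ends, so it vanishes. On a neck of the first kind, $u$ is $O(r^{1/2})$ on the first end and decays on the second. Let $\chi_0$ equal $0$ far out on the first end and $1$ far out on the second. Then $d\chi_0\in Z_\beta$, so $\int u\Delta\chi_0=0$. This says that $du$ has zero flux through the cross-sections. On each end $u$ is a constant plus $O(r^{2-m+\delta})$, so integration by parts gives $\int|du|^2=0$. Hence $u=0$.
\end{proof}

\begin{prop}\label{prop:gluing}
Given a balanced non-degenerate configuration on $L$, there exist SL conifolds $L_t$, for all small $t>0$, with the following properties.
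\begin{enumerate}
\item As a manifold, $L_t$ is obtained from $L$ by deleting the points $p_j$ and taking a connect sum at each pair.
\item $L_t$ has the cones, centres and rates of $L$. In addition it has one AC end of rate $\ell$ for each $p_j$, asymptotic to the second plane of the neck, centred at $\iota(p_j)$.
\item As $t\to0$ the immersions converge to $\iota$ smoothly on compact subsets of $L^\circ$, and the frames converge to the $\upsilon_i$. With fixed singularities the frames equal the $\upsilon_i$.
\item $\Ob_{(\mu,\ell)}(L_t)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use an auxiliary large parameter $R$. The letter $\epsilon$ denotes any quantity with $\lim_{R\to\infty}\limsup_{t\to0}\epsilon=0$. Constants $C$ are independent of $R$, and of $t$ once $t$ is small in terms of $R$.

\textit{Step 1: the first-order deformation.} Let $\zeta_0:=\sum a_jd(\chi_j\Gamma)$, where $\chi_j$ is a cut-off function equal to $1$ near $p_j$. In our coordinates the metric is Euclidean up to $O(r^2)$, so $\dv\zeta_0=O(r^{2-m})$. For $u\in\Ob_\ell$, Green's formula shows that $\int u\dv\zeta_0$ is a constant multiple of $\sum a_ju(p_j)$, which is zero.

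Apply Lemma \ref{l:pieces} to $L\setminus\{p_j\}$, with weight $\frac52-m$ at the $p_j$. It shows that $\dv\zeta_0$ lies in the image of $D$. Subtracting a preimage, we obtain $e_0\in T$ and a closed form $\zeta$ on $L\setminus\{p_j\}$, lying in $Z_{(\mu,\ell)}$ along the ends of $L$, such that
\begin{equation}\label{eq:green}
D(e_0,\zeta)=0,\qquad \zeta=d\big(a_j\Gamma+O(r^{5/2-m})\big)\ \text{ near }p_j.
\end{equation}
By elliptic regularity these bounds hold with all derivatives.

\textit{Step 2: the approximate solution.} Put $\tau:=t^{m+1/2}$. Using the standard weights, define the scale $t_j$ of the neck $\neck_j$ by $t_j^{2-\nu_j}=\tau$. For the first kind $t_j=t$. For the second kind $t_j\to0$ and $t^m/t_j\to0$, because $2-\ell>2$.

Consider the Lagrangian $\Phi_L\circ(t^m\zeta)$. It is defined on the region $r\geq Rt_j/4$, because $\langle t^m\zeta\rangle_x\leq C(t/r)^m$ near $p_j$. Dilate it by $1/t_j$ about the image of a marked point. By \eqref{eq:green}, over the annulus $R/2<r<4R$ it converges smoothly to the graph of $d(a_j\Gamma)$, or to the tangent plane for a point of the second kind. The annulus is simply connected. So the dilated Lagrangian is the graph of some $df_t$, with $f_t\to a_j\Gamma$ or $f_t\to0$ respectively.

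Let $df$ describe the corresponding end of $\neck_j$. Interpolate between $f$ on $r\leq R$ and $f_t$ on $r\geq2R$, using a fixed cut-off function of $r/R$. Undoing the dilations, we obtain a Lagrangian immersion $\hat L$ which contains translated copies of the truncated necks $t_j\neck_j$. On these we let $\rho$ be comparable to the distance from the centre of the neck. Then $\hat L$ satisfies \eqref{eq:bounded} uniformly, and $\sup_x[\vartheta]_{0,x}\leq\epsilon$.

Any system of weights defines a function $W$ on $\hat L$, equal to $\rho^\beta$ on $L^\circ$ and to $t_j^{\nu_j}(\rho/t_j)^\beta$ on the $j$-th neck. Both expressions reduce to $\rho^{\nu_j}$ on the glued ends. For functions $y$, and for pairs $(e,\xi)$ with $e\in T$ and $\xi$ closed, set
\[
\|y\|:=\sup_x\rho^2W^{-1}[y]_{0,x},\qquad\|(e,\xi)\|:=|e|+\sup_x\rho^2W^{-1}\langle\xi\rangle_x .
\]
Define $\hat F$ and $\hat D$ by
\begin{align*}
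\hat F(e,\xi)\,\vol_{\hat L}&:=(\Theta_{0,t^me_0+e}\circ\Phi_{\hat L}\circ\xi)^*\Imag\Omega_0,\\
\hat D(e,\xi)&:=D(e,0)+\dv_{\hat L}\xi .
\end{align*}
We may assume that the ends $S_i$ contain no marked points. The maps $\Theta_{0,e}$ are rigid motions near the singularities. Hence, outside a fixed compact subset of $L^\circ$, we have $\hat F(e,\xi)=F_{\hat L}(\xi)$ and $D(e,0)=0$. On that compact set $\hat L$ converges smoothly to $L$. Together with \eqref{eq:local} this gives, for every system of weights,
\begin{equation}\label{eq:derivative}
\|d\hat F[e,\xi]-\hat D\|\leq C\big(\epsilon+|e|+\sup_x\langle\xi\rangle_x\big).
\end{equation}

We claim that for the standard system
\begin{equation}\label{eq:error}
\|\hat F(0)\|\leq\epsilon\tau .
\end{equation}
On the truncated necks $\hat F(0)=0$. On the part coming from $L$ it equals $F(0,t^me_0,t^m\zeta)$, up to a bounded Jacobian factor. The linear term of this expression vanishes by \eqref{eq:green}. So away from the $p_j$ this part contributes $O(t^{2m})=o(\tau)$. Near $p_j$, where $r\geq Rt$, it contributes at most
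\[
Cr^{m+1/2}(t/r)^{2m}\leq C\tau R^{1/2-m}.
\]
On an interpolation annulus, the potential differs from that of the SL neck by a cut-off of $f_t-f$. By \eqref{eq:neck} the contribution is at most $C\tau R^{m+1/2}(R^{-m-2}+o(1))$ for the first kind. For the second kind it is at most $C\tau R^{2-\ell}(R^{-m}+o(1))$. Here $o(1)$ refers to $t\to0$. As $2-\ell<m$, this proves \eqref{eq:error}.

\textit{Step 3: a right inverse.} Take any system of weights for which $D$ is surjective on $L^\circ$ and on every neck. We show that $\hat D$ has a right inverse $Q$ with $\|Q\|\leq C$.

Fix right inverses on the pieces. Their norms do not change when the necks are rescaled. The part of $\hat L$ lying on the side of $L$ of the spheres $r=t_j^{3/4}$ is a graph over a subset of $L^\circ$. The part lying on the side of $\neck_j$ of the spheres $r=t_j^{1/4}$ is identified with a subset of $t_j\neck_j$, by projecting to the tangent planes. Under both identifications the metrics differ by at most $\epsilon$ in the norms $[\cdot]_{1,x}$. For the second one this is because, where the two submanifolds differ, both are graphs of scale-invariant size $O(R^{-m})+o(1)$.

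Given $y$, split it as $y^\circ+\sum y_j$, using cut-off functions on the annuli $\frac12t_j^{1/2}\leq r\leq2t_j^{1/2}$ of the glued ends. Solve $D(e,\xi^\circ)=y^\circ$ on $L^\circ$ and $\dv\xi_j=y_j$ on $t_j\neck_j$. On each glued end these forms are exact. Since $\nu_j<0$, they have primitives $f^\circ,f_j$ bounded by $Cr^{\nu_j}\|y\|$.

On the glued ends replace $\xi^\circ,\xi_j$ by $d(\eta^\circ f^\circ),d(\eta_jf_j)$. Here $\eta^\circ$ passes from $0$ to $1$ as $r$ goes from $t_j^{3/4}$ to $\frac14t_j^{1/2}$, and $\eta_j$ passes from $1$ to $0$ as $r$ goes from $4t_j^{1/2}$ to $t_j^{1/4}$. Choosing these as functions of $\log r$, we can arrange that their scale-invariant derivatives are $O(1/|\log t|)$.

The sum of the resulting forms is a closed form $\xi$ on $\hat L$, and $\|(e,\xi)\|\leq C\|y\|$. We have $\eta^\circ y^\circ=y^\circ$ and $\eta_jy_j=y_j$. So $\hat D(e,\xi)-y$ consists only of terms involving the differences of the metrics or the derivatives of $\eta^\circ,\eta_j$. Its norm is therefore at most $\epsilon\|y\|$. A Neumann series now gives $Q$.

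\textit{Step 4: the exact solution.} Use the standard system, to which Step 3 applies by Lemma \ref{l:pieces}. Here $W\rho^{-2}\leq C\tau^{-1}$, so
\[
\sup_x\langle\xi\rangle_x\leq C\tau^{-1}\|(e,\xi)\|.
\]
Fix $R$ large and take $t$ small. By \eqref{eq:derivative} and \eqref{eq:error}, the map $y\mapsto y-\hat F(Qy)$ has Lipschitz constant at most $\frac12$ on the ball of radius $2\|\hat F(0)\|$, and so maps this ball to itself. Its fixed point gives a zero $(e,\xi)$ of $\hat F$, with
\begin{equation}\label{eq:small}
\|(e,\xi)\|\leq\epsilon\tau,\qquad|e|+\sup_x\langle\xi\rangle_x\leq\epsilon .
\end{equation}
By the regularity argument of Proposition \ref{prop:F}(2), it defines a SL conifold $L_t$ satisfying (1)--(3). By \eqref{eq:derivative} and \eqref{eq:small}, the operator $d\hat F[e,\xi]\circ Q$ is invertible. Hence $d\hat F[e,\xi]$ is surjective, and (4) follows as in Proposition \ref{prop:F}(3).
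\end{proof}

\begin{remark}\label{rem:variants}
We will need three further features of this proof.

(a) \textit{Symmetries.} Suppose a finite group of unitary maps of determinant $\pm1$ preserves $L$ and the configuration. Such maps preserve the SL condition. The neighbourhoods $\Phi$ are canonical, and $\Theta_{0,e}$ can be defined equivariantly by exponentiating an invariant complement of the Lie algebra of $G_i$. We can average $(e_0,\zeta)$ and the right inverses. The proof then runs on invariant data, and non-degeneracy is needed only for invariant $u\in\Ob_\ell$. It gives an invariant $L_t$ such that $\Ob_{(\mu,\ell)}(L_t)$ has no non-zero invariant element.

(b) \textit{Parameters.} If the configuration depends continuously on a parameter in a compact interval, all the estimates are uniform. The solutions of \eqref{eq:green} and the right inverses form affine spaces. So they can be chosen continuously, with prescribed values at one parameter. For fixed $R$ and $t$, the fixed point then depends continuously on the parameter.

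(c) \textit{Other weights.} Step 3 and \eqref{eq:derivative} hold for any system of weights, and the second bound in \eqref{eq:small} involves no weights. Suppose $D$ is surjective on all pieces for a second system, fixed in advance. Then, for $R$ large and $t$ small, the obstruction space of $L_t$ vanishes for the weights of that system.
\end{remark}

\section{Moduli spaces with unstable singularities}\label{s:moduli}

We first record what the obstruction space says about the moduli space.

\begin{prop}\label{prop:kuranishi}
Let $L$ be a SL conifold with non-exceptional rate. Near $L$, the space $\M_L$ is homeomorphic to the zero set of a smooth map from a neighbourhood of $0$ in $\R^{d(L)+\dim\Ob(L)}$ to $\Ob(L)^*$. If $L$ is unobstructed, $\M_L$ is smooth of dimension $d(L)$ near $L$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:F} we must describe the zeros of $F(0,\cdot,\cdot)$. The Implicit Function Theorem solves the component of this equation lying in the image of $D$. What remains is a smooth map from a neighbourhood of $0$ in $\ker D$ to the cokernel of $D$. Now apply Proposition \ref{prop:index}.
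\end{proof}

\subsubsection*{CS special Lagrangians}
The following statement was conjectured by Joyce.

\begin{theorem}\label{thm:compact}
Let $(M,J,\omega,\Omega)$ be a compact almost Calabi-Yau manifold. Fix SL cones $\cone_1,\dots,\cone_s$ and a non-exceptional rate $\mu$. For a residual set of K\"ahler forms in the class $[\omega]$, every compact CS SL submanifold $L$ with these cones and this rate is unobstructed. Each $\M_L$ is then a smooth manifold of dimension
\[
\operatorname{rank}\big(H^1_c(L;\R)\to H^1(L;\R)\big)-\sigma .
\]
\end{theorem}
\begin{proof}
By the $dd^c$-lemma, the K\"ahler forms in $[\omega]$ are parametrized by $\K$ modulo constants. Embedded submanifolds are somewhere injective, so Propositions \ref{prop:generic} and \ref{prop:kuranishi} apply. The long exact sequence of the pair $(L,A)$ turns $d(L)$ into the stated number.
\end{proof}

For the rates used in \cite{joyce:II} this number is $\dim\mathcal I_{X'}-\dim\mathcal O_{X'}$, in the notation of that paper. Joyce's obstruction map is a finite-dimensional reduction of the same equation, so its differential is onto exactly when $D$ is. Thus ``unobstructed'' is what he calls \textit{transverse}.

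\subsubsection*{CS/AC special Lagrangians in $\C^m$}
We come to the main theorem.

\begin{theorem}\label{thm:main}
Fix a type with non-exceptional rate $(\mu,\lambda)$. No stability assumption is made on its cones.
\begin{enumerate}
\item Every SL conifold $L$ in $\C^m$ of this type has $\dim\Ob(L)\leq\sigma$. If $\Ob(L)=0$, then $\M_L$ is smooth of dimension $d(L)$ near $L$.
\item Let $L$ be any SL conifold of this type in flat $\C^m$, and let $N\geq\sigma+b^0(L)$. There exist points $p_1,\dots,p_N\in L$ and SL conifolds $L_t$ in flat $\C^m$, for small $t>0$, whose immersions converge to that of $L$ smoothly on compact subsets of $L\setminus\{p_1,\dots,p_N\}$. The type of $L_t$ is that of $L$ together with $N$ planar ends, of any prescribed rate in $(2-m,0)$. Each $L_t$ is unobstructed, and $\M_{L_t}$ is smooth of dimension $d(L)+N$ near $L_t$.
\item For a residual set of $\varphi\in\K$, every somewhere injective SL conifold $L$ of this type in $(\C^m,\omega_\varphi,\Omega_0)$ is unobstructed, so $\M_L$ is smooth of dimension $d(L)$ near $L$.
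\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Propositions \ref{prop:index} and \ref{prop:kuranishi}. Part (3) then follows from Proposition \ref{prop:generic}.

For (2), choose $\ell\in(2-m,0)$ below all the $\lambda_j$ and below the prescribed rate. By Proposition \ref{prop:index}, $\dim\Ob_\ell\leq\sigma$. Lemma \ref{l:points} gives a balanced non-degenerate configuration with $N$ points and no pairs. Proposition \ref{prop:gluing} gives $L_t$, and $\Ob(L_t)\subset\Ob_{(\mu,\ell)}(L_t)=0$.

To compute $d(L_t)$, let $A':=A\cup\{p_1,\dots,p_N\}$. By excision, the relative cohomology entering $d(L_t)$ is that of $(L,A')$. The exact sequence
\[
0\to H^0(L,A')\to H^0(L,A)\to\R^N\to H^1(L,A')\to H^1(L,A)\to0
\]
shows that $b^1-b^0$ increases by $N$. The other terms of $d$ do not change.
\end{proof}

\begin{remark}
Suppose that $L$ and its links are connected and that $s\geq1$. If $\lambda<0$ then $d(L)=b^1_c(L)-s-\sigma$. If $\lambda>0$ then $d(L)=b^1_{c,\bullet}(L)-s+\sum_jn(\cone'_j,\lambda_j)-\sigma$, in the notation of \cite{pacini:ext}. For $\sigma=0$ these are Pacini's formulae, and (1) is his smoothness theorem.

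If $L$ is a cone and $\lambda<0$, then $d(L)=-\sigma$. So the conclusion of (2) is impossible for $N<\sigma$, while it holds for $N\geq\sigma+1$.
\end{remark}

\begin{corollary}\label{cor:prescribed}
Let $x_1,\dots,x_s$ be any points of flat $\C^m$, and let $\cone_1,\dots,\cone_s$ be any non-planar regular SL cones. There exists an unobstructed SL conifold $\iota:L\to\C^m$, with $L$ connected, whose singularities are exactly the $x_i$ and whose tangent cone at $x_i$ is exactly $\cone_i$. Its AC ends are asymptotic to the components of the cones $x_i+\cone_i$ and to finitely many planes.
\end{corollary}
\begin{proof}
Call two SL planes equivalent if they are joined by a chain in which consecutive planes form Lawlor pairs. Every plane belongs to some Lawlor pair and the condition is open, so the equivalence classes are open. The space of SL planes is connected, so there is only one class.

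Start with the disjoint union of the punctured cones $x_i+\cone_i$. Given points $q,q'$ in different components, choose a chain $\Pi_0,\Pi_1,\dots,\Pi_{k+1}$ from the tangent plane at $q$ to the tangent plane at $q'$. By retracing steps we may assume $k\geq4$. Translate $\Pi_1$ through $\iota(q)$ and $\Pi_k$ through $\iota(q')$, and translate $\Pi_2,\dots,\Pi_{k-1}$ generically. Consecutive planes are transverse, so they meet in one point. By genericity, the two points thus singled out on each of $\Pi_1,\dots,\Pi_k$ are distinct. Add these $k$ planes as new components and mark the resulting pairs. Repeat, with new points $q,q'$, until all components are linked.

Now apply Lemma \ref{l:points} and Proposition \ref{prop:gluing} with fixed singularities. The result is connected. Its obstruction space vanishes with fixed singularities, hence also with moving ones.
\end{proof}

These conifolds are properly immersed. We do not claim that they are embedded.

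\subsubsection*{A singular moduli space}
Finally we show that, for a given conifold in flat space, smoothness can really fail.

\begin{theorem}\label{thm:singular}
There exists a connected SL conifold $L$ in flat $\C^4$, with one singularity and eight AC ends, such that $\M_L$ is not a topological manifold. Its rate is non-exceptional, with $\mu$ close to $2$ and all $\lambda_j\in(0,2)$.
\end{theorem}
\begin{proof}
We will find two 5-dimensional families crossing inside a moduli space which elsewhere is smooth of dimension 5.

\textit{Step 1: the cone.} Let $\cone$ be the Harvey-Lawson cone
\[
z_k=\tfrac r2e^{i(\theta_k-\pi/8)},\qquad(\theta_1,\theta_2,\theta_3,\theta_4)=(c+x,\ c-x,\ -c+y,\ -c-y).
\]
The transpositions $\pi_{12},\pi_{34}$ of the coordinates of $\C^4$ preserve $\cone$. They act by $x\mapsto-x$ and $y\mapsto-y$ respectively.

The link is a flat torus. Its eigenvalues in $[0,8]$ are $0,3,4,8$, with multiplicities $1,8,6,12$, cf. \cite{joyce:II} Section 3.2. They correspond to the degrees $0,1,\gamma,2$, where $\gamma=\sqrt5-1$. Since $\dim T=20$, moment maps identify $T$ with $V_1\oplus V_2$. The eigenspace belonging to $\gamma$ is spanned by
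\begin{equation}\label{eq:six}
\cos2c,\quad\sin2c,\quad\cos x\cos y,\quad\cos x\sin y,\quad\sin x\cos y,\quad\sin x\sin y .
\end{equation}
Take $\mu$ close to $2$ and $\ell=-1$. By separation of variables, an element of $\Ob_\ell=\Ob_{(\mu,\ell)}(\cone)$ is a sum of terms $r^{-2-\delta}\phi_\delta$, where $\delta\in\{0,1,\gamma,2\}$ and $r^\delta\phi_\delta\in V_\delta$. By Green's formula, its pairing with the Laplacian of a cut-off of $r^\delta\phi_\delta$ is a non-zero multiple of $\int\phi_\delta^2$. For $\delta\neq\gamma$ the differential of this cut-off lies in $\widetilde Z_{(\mu,\ell)}$, so $\phi_\delta=0$. Thus every element of $\Ob_\ell$ is $r^{-2-\gamma}$ times a combination of the functions \eqref{eq:six}.

\textit{Step 2: a path of conifolds.} For $b$ in a small interval $[0,b_0]$, mark the following seven points on the link $r=1$.
\[
\begin{array}{c|c|c}
(c,x,y)&\text{values of \eqref{eq:six}}&\text{coefficient}\\ \hline
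p(b):=(0,0,b)&(1,0,\cos b,\sin b,0,0)&2\\
(0,0,\pm\pi/2)&(1,0,0,\pm1,0,0)&-\frac12\mp\sin b\\
(0,\pm\pi/2,0)&(1,0,0,0,\pm1,0)&-\frac12\\
(\pm\pi/4,0,0)&(0,\pm1,1,0,0,0)&-\cos b
\end{array}
\]
At the last six points use catenoids. At $p(b)$ use the Lawlor neck whose second plane is the fixed plane $e^{i\pi/4}T_{p(0)}\cone$. By Example \ref{ex:lawlor} this neck exists for small $b$, depends continuously on $b$, and is a catenoid for $b=0$.

The configuration is invariant under $\pi_{12}$, and for $b=0$ also under $\pi_{34}$. Summing the rows with their coefficients shows that it is balanced. An element of $\Ob_\ell$ which vanishes at the last six points is a multiple of
\[
u_0:=r^{-2-\gamma}\sin x\sin y,
\]
and $u_0$ is odd under each transposition.

By Remark \ref{rem:variants}(a) and (b), for fixed large $R$ and small $t$ we obtain a continuous family of $\pi_{12}$-invariant SL conifolds $L^b$. At $b=0$ we make all choices equivariant under $\pi_{34}$ as well. Then $L^0$ is invariant under both transpositions, and $\Ob_{(\mu,\ell)}(L^0)$ has no non-zero element invariant under either one.

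Give rate $\frac32$ to the end attached at $p(b)$, and rate $\frac12$ to the other seven AC ends. The asymptotic cones and centres of these seven ends do not depend on $b$. The remaining plane moves by translations, which are deformations of rate $1<\frac32$. So $b\mapsto L^b$ is a path in the single moduli space $\M:=\M_{L^0}$.

\textit{Step 3: $L^{b_0}$ is unobstructed.} Modify the standard system by using the weight $\frac12-m$ at $p(b_0)$ and on the first end of its neck, and $\frac32$ on the second end. We check that $D$ is surjective on the two pieces whose weights have changed.

By Lemma \ref{l:pieces}, an obstruction on the punctured cone is a multiple of $u_0$ which vanishes at $p(b_0)$ together with its differential. But $du_0=\sin b_0\,dx\neq0$ there, so the obstruction is zero.

On the neck, the cokernel of $\Delta$ is dual to the space of harmonic functions which are $O(r^{3/2})$ on the first end and $O(r^{1/2-m})$ on the second. For the catenoid, decompose such a function into spherical harmonics. A non-zero component of degree $k$ behaves like $r^k$ or $r^{2-m-k}$ on each end. For $k=0,1$ the bound on the second end forces it to vanish. For $k\geq2$ it must decay on both ends, so it vanishes by the maximum principle. Thus $\Delta$ is surjective on the catenoid. Surjectivity is an open condition, so it persists for the neck at $p(b_0)$ if $b_0$ is small.

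We fix such a $b_0>0$ before choosing $R$ and $t$. Remark \ref{rem:variants}(c) then shows that $L^{b_0}$ is unobstructed.

\textit{Step 4: dimensions.} The manifold $L^b$ is the cone minus seven points, and $A$ is its CS end. So $H^0(L^b,A)=H^1(L^b,A)=0$. We compute the index of $D$ from \eqref{eq:sequence} and Theorem \ref{thm:laplace}(3). The space $T$ cancels $V_1\oplus V_2$, and the constants on the two ends of $\cone$ cancel each other. What remains is
\[
\R^7+T^*_{p(b)}\cone-V_\gamma ,
\]
where $\R^7$ stands for the constants on the planar ends, and the second term for the linear functions on the end of rate $\frac32$. Hence $d(L^b)=7+4-6=5$, and $\M$ is a 5-manifold near $L^{b_0}$.

At $L^0$ we make the same count on invariant elements. For either transposition the index is $6+3-4=5$. For the group which they generate it is $5+2-3=4$. In all three cases the invariant part of $D$ is surjective, by Step 2. Apply the Implicit Function Theorem to the restrictions of $F$ to the invariant subspaces. Near $L^0$, the solutions invariant under $\pi_{12}$ and under $\pi_{34}$ form 5-manifolds $\M_{12},\M_{34}\subset\M$, whose intersection is a 4-manifold.

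Suppose $\M$ were a topological manifold. Being connected, it would have dimension 5. By invariance of domain, $\M_{12}$ would contain a neighbourhood of $L^0$ in $\M$. Then $\M_{12}\cap\M_{34}$ would contain a neighbourhood of $L^0$ in $\M_{34}$. This is impossible, as their dimensions are 4 and 5. So $L:=L^0$ has the required property.
\end{proof}

\end{document}
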